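\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[section]{placeins}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Orth}{\mathrm{O}}
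\newcommand{\U}{\mathrm{U}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\mathfrak p}
\newcommand{\pp}{\mathfrak P}
\newcommand{\q}{\mathfrak q}
\newcommand{\cyc}[1]{{\mathrm{C}_{#1}}}
\newcommand{\dih}[1]{{\mathrm{D}_{#1}}}
\newcommand{\alt}[1]{{\mathrm{A}_{#1}}}
\newcommand{\sym}[1]{{\mathrm{S}_{#1}}}

\begin{document}
\title{A short proof of the Fit\'e--Sutherland theorem on\\ twists of $y^2=x^5-x$ and $y^2=x^6+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fit\'e and Sutherland proved the Sato-Tate conjecture for the $\Q$-twists of $y^2=x^5-x$ and $y^2=x^6+1$. They also sorted these twists into $20$ and $21$ Galois-theoretic classes, each of which determines the Sato-Tate group and the moments. We give a short proof of their whole theorem that uses no computer calculation, no example curves, and no prior classification of Sato-Tate groups. Everything is read off from one finite group of semilinear transformations of a plane over the CM field. A candidate group comes from a twist exactly when it contains an antilinear involution, and the count reduces to listing the subgroups of $\sym4$ and $\dih6$.
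\end{abstract}
\tableofcontents

\section{Introduction}\label{section: introduction}

Consider a $g$-dimensional abelian variety $A$ over a number field $k$, and let $\varrho$ be the Galois representation on its rational Tate module $V_\ell(A)$. At a prime $\p\nmid\ell$ of good reduction, of norm $\norm\p$, the \emph{normalized Euler factor} is
$$
\overline L_\p(A,T)=\det\bigl(1-\norm\p^{-1/2}\varrho(\Frob_\p)T\bigr)=\sum_{i=0}^{2g}a_i(A)(\p)T^i.
$$
The statistics of these polynomials should be those of a compact group constructed by Serre \cite[Ch.~8]{Se12}; see also \cite[\S2.1]{FKRS}. Let $\mathcal G\subseteq\GSp_{2g}$ be the Zariski closure of the image of $\varrho$. Its similitude character $\nu$ satisfies $\nu\circ\varrho=\chi_\ell$, the cyclotomic character. Put $\mathcal G^1=\ker\nu$ and embed $\Q_\ell$ in $\C$. The \emph{Sato-Tate group} $\ST(A)$ is a maximal compact subgroup of $\mathcal G^1(\C)$, taken up to conjugacy.\footnote{It can be conjugated into $\USp(2g)$. For closed subgroups of $\USp(2g)$, conjugacy under $\GL_{2g}(\C)$ and under $\USp(2g)$ are the same relation, so we do not track the symplectic form.}

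\begin{conjecture}\label{conjecture: ST}
Order the primes by norm. For $0\le i\le 2g$, the sequence $a_i(A)(\p)$ is equidistributed for the law of the coefficient of $T^i$ in $\det(1-\gamma T)$, where $\gamma$ is Haar-distributed in $\ST(A)$.
\end{conjecture}

Fit\'e, Kedlaya, Rotger and Sutherland \cite{FKRS} found that abelian surfaces over $\Q$ have $34$ possible Sato-Tate groups, $18$ of them with identity component $\U(1)$. Fit\'e and Sutherland \cite{FS14} obtained all $18$ from the twists of two curves, classified these twists, and proved Conjecture~\ref{conjecture: ST} for them. Johansson \cite{Joh17} has since proved the conjecture for all abelian varieties with potential complex multiplication (CM), using Weil groups. For the classification we know of no proof other than the original one, which depends on machine computation. This article proves both parts by hand.

We take $\Qbar\subset\C$ and write $G_k=\Gal(\Qbar/k)$. Groups of homomorphisms between abelian varieties are always tensored with $\Q$. The symbols $\cyc n$, $\dih n$, $\alt n$, $\sym n$ stand for the cyclic, dihedral, alternating and symmetric groups, with $|\dih n|=2n$.

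\subsection{The two curves}\label{section: two curves}

For $d=2,3$ define $C^0_d\colon y^2=f_d(x^2)$ and $E_d\colon Y^2=f_d(X)$, where
$$
f_2=X^3-5X^2-5X+1,\qquad f_3=X^3+1.
$$
These are the models chosen in \cite{FS14}. The curve $C^0_2$ is $\Qbar$-isomorphic to $y^2=x^5-x$, both being branched over the vertices of a regular octahedron (see \S\ref{section: group G}). The $j$-invariants of $E_2$ and $E_3$ are $8000$ and $0$, so $E_d$ has CM by $M=\Q(\sqrt{-d})$. We usually drop the index $d$. A \emph{$\Q$-twist} of $C^0$ is a curve over $\Q$ that becomes isomorphic to $C^0$ over $\Qbar$.

\subsection{Main result}\label{section: main result}

The theorem concerns two invariants of a $\Q$-twist $C$, both introduced in \cite{FS14}.

\begin{definition}\label{definition: triple}
Let $K$ be the field of definition of $\End(\Jac(C)_\Qbar)$, and $L$ that of $\Hom(\Jac(C)_\Qbar,E_\Qbar)$. Set
$$
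T(C)=[\Gal(L/\Q),\Gal(K/\Q),\Gal(L/M)],
$$
each of the three groups being taken up to isomorphism.
\end{definition}

\begin{definition}\label{definition: vector}
Among the elements of $\Gal(L/\Q)$ of order $s$ whose restriction to $K$ has order $r$, let $o(s,r)$ be the number that fix $M$, and $\bar o(s,r)$ the number that do not. The vector $z(C)$ consists of the $o(s,r)$ for
$$
(s,r)=(1,1),(2,1),(2,2),(3,3),(4,2),(6,3),(6,6),(8,4),(12,6),
$$
followed by the $\bar o(s,r)$ for $(s,r)=(2,2),(4,2),(6,6),(8,4),(12,6)$.
\end{definition}

Put $o(r)=\sum_so(s,r)$ and $\bar o(s)=\sum_r\bar o(s,r)$. Write $a_i(C)$ for $a_i(\Jac(C))$, $\M_n[\mu]$ for the $n$th moment of a measure $\mu$, and $b_{m,n}$ for the constant term of $(X+m+X^{-1})^n$.

\begin{theorem}[{\cite[Thm.~1.4]{FS14}}]\label{theorem: main}
As $C$ ranges over the $\Q$-twists of $C^0_d$, the following hold.
\begin{enumerate}[\rm (i)]
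\item $T(C)$ takes exactly $20$ values for $d=2$, and exactly $21$ for $d=3$.
\item Each of $T(C)$ and $z(C)$ determines the other.
\item Either of them determines $\ST(\Jac(C))$.
\item For $i=1,2$, the sequence $a_i(C)(p)$ is equidistributed on $[-\binom4i,\binom4i]$ for a measure $\mu_i$ that depends only on $z(C)$. Apart from finitely many atoms, $\mu_i$ has a density that is continuous outside a finite set. It is determined by its moments, which for $n\ge1$ are
\begin{align*}
\M_n[\mu_1]&=\tfrac1{[L:\Q]}\bigl(o(1)2^n+o(3)+o(4)2^{n/2}+o(6)3^{n/2}\bigr)b_{0,n},\\
\M_n[\mu_2]&=\tfrac1{[L:\Q]}\bigl(o(1)b_{4,n}+o(2)b_{0,n}+o(3)b_{1,n}+o(4)b_{2,n}+o(6)b_{3,n}\\
&\qquad\qquad+\bar o(2)2^n+\bar o(4)(-2)^n+\bar o(6)(-1)^n+\bar o(12)\bigr).
\end{align*}
\item Conjecture~\ref{conjecture: ST} is true for $\Jac(C)$.
\end{enumerate}
\end{theorem}

The proof in \cite{FS14} enumerates $27+38$ conjugacy classes of subgroups by computer and compares their invariants. It appeals to \cite{FKRS} to discard some of them and to identify the Sato-Tate groups of the others. It then deduces (v) by matching moments with those of \cite{FKRS} in each of $41$ cases.

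We work throughout with the semilinear action of $\Gal(L/\Q)$ on the $M$-plane $\Hom(E_\Qbar,\Jac(C)_\Qbar)$. In \S\ref{section: squares} this action gives the Sato-Tate group directly from its definition, so that (iv) and (v) come from a single formula. As in \cite{FS14}, this part applies over any number field $k$, to any surface geometrically isogenous to the square of a CM elliptic curve over $k$. In \S\ref{section: twists} we let the same group act on the Riemann sphere, and derive (i)--(iii) from elementary facts about rotation groups.

Several ingredients are due to others. The tensor description of the Tate module is standard \cite{MRS07, Fit13}, and its restriction to the Galois group of $kM$ underlies \cite[\S3]{FS14}. At split primes we use the usual reduction to Hecke characters, as do \cite[Prop.~3.6]{FS14} (where the method is credited to Kedlaya) and \cite[\S3]{Joh17}. The resulting moment calculation is essentially that of \cite[Prop.~3.10]{FS14}. The group $G$ of \S\ref{section: group G}, and the embedding of $\Gal(L/\Q)$ in it, come from \cite{FL13} and \cite{FS14}. The link between Sato-Tate groups with identity component $\U(1)$ and finite subgroups of $\SO(3)$ is from \cite{FKRS}. We prove what we need from these sources, and quote only classical results, chiefly theorems of Deuring, Hecke and Hilbert.

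\subsection{Existence of the twists}

To show that all $41$ triples occur, Fit\'e and Sutherland searched tens of thousands of twists, selected $41$, and computed Galois groups of fields of degree up to $96$. Proposition~\ref{proposition: realization} replaces this step by a criterion: a subgroup of $G$ comes from a $\Q$-twist if and only if it has an element that can serve as complex conjugation. We do not recover their explicit equations, which are not part of Theorem~\ref{theorem: main}. For parametrizations of the twists, see \cite{Car06, CL20}.

Twists are constructed from Galois embedding problems in \cite{Lor17} and \cite{FLS18}. The closest precedent for our argument is \cite[Lemma~4.10]{FKS19}, where embedding problems for complex reflection groups of rank $3$ are solved by means of their polynomial rings of invariants. Our groups need not be generated by reflections. Instead we adapt to semilinear actions the classical solution of Noether's problem in two variables by L\"uroth's theorem (see \cite[Ch.~1]{JLY02}).

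\section{Twisted squares of CM elliptic curves}\label{section: squares}

In this section $k$ is any number field, $E/k$ is an elliptic curve with CM by an imaginary quadratic field $M$, and $A/k$ satisfies $A_\Qbar\sim E^2_\Qbar$. We define $K$, $L$, $o$ and $\bar o$ as in \S\ref{section: main result}, with $A$ and $k$ in place of $\Jac(C)$ and $\Q$.

\subsection{The Galois module \texorpdfstring{$\Hom(E_\Qbar,A_\Qbar)$}{Hom(E,A)}}\label{section: module}

The action on the tangent space identifies $\End(E_\Qbar)$ with $M\subset\Qbar$, compatibly with $G_k$. Hence $V=\Hom(E_\Qbar,A_\Qbar)$ is an $M$-vector space of dimension $2$, on which $G_k$ acts semilinearly. Write $\lambda\colon G_k\to\GL_\Q(V)$ for this action and $H$ for its image. Put $\varepsilon(h)=1$ if $h\in H$ is $M$-linear, and $\varepsilon(h)=-1$ if it is antilinear. Let $H_0=\ker\varepsilon$, and let $N=H\cap M^\times$ be the subgroup of scalars. Then
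\begin{equation}\label{equation: Galois groups}
H=\Gal(L/k),\qquad H_0=\Gal(L/kM),\qquad N=\Gal(L/K).
\end{equation}
Indeed, duality and polarizations over $k$ identify the Galois modules $V$ and $\Hom(A_\Qbar,E_\Qbar)$, which gives the first two equalities. For the third, $G_k$ acts on $\End(A_\Qbar)=\End_M(V)$ by conjugation through $\lambda$, and the centralizer of $\End_M(V)$ in $\GL_\Q(V)$ is $M^\times$.

Let $\TT$ be the torus over $\Q$ whose points in a $\Q$-algebra $B$ are $(M\otimes B)^\times$, and let $\Nm$ be its norm character. It acts on $V$ by scalars. The two embeddings of $M$ in $\C$ give
$$
\TT(\C)=\C^\times\times\C^\times,\qquad V\otimes_\Q\C=V_1\oplus V_2,
$$
where $(t_1,t_2)$ has norm $t_1t_2$ and acts by $t_j$ on the plane $V_j$. The linear elements of $H$ preserve $V_1$ and $V_2$, and the antilinear ones exchange them.

The module $V_\ell(E)$ is free of rank one over $M\otimes\Q_\ell$. Choose a generator $e$, and define a function $\psi\colon G_k\to\TT(\Q_\ell)$ by $\sigma e=\psi(\sigma)e$.

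\begin{lemma}\label{lemma: Tate module}
The map $v\mapsto v(e)$ identifies $V\otimes\Q_\ell$ with $V_\ell(A)$. For all $\sigma\in G_k$,
$$
\varrho(\sigma)=\psi(\sigma)\lambda(\sigma),\qquad \chi_\ell(\sigma)=\varepsilon(\lambda(\sigma))\Nm\psi(\sigma).
$$
\end{lemma}

\begin{proof}
Bijectivity can be checked over $\Qbar$ and up to isogeny, and it is clear for $E^2$. The first formula restates $\sigma(v(e))=({}^\sigma v)(\sigma e)$. For the second, $\chi_\ell(\sigma)$ is the determinant of $\sigma$ on $V_\ell(E)$, where it acts by $ae\mapsto\psi(\sigma)\,{}^\sigma\! a\,e$.
\end{proof}

We use the following two classical facts about a number field $F\supseteq kM$.
\begin{itemize}
\item[(D)] (Deuring; see \cite[\S7]{ST68}.) For each prime $\q\nmid\ell$ of $F$ where $E$ has good reduction, $\psi(\Frob_\q)$ is an integer of $M$ of norm $\norm\q$. The numbers $u_F(\q)=\psi(\Frob_\q)/\norm\q^{1/2}$ are the values of a unitary Hecke character of $F$, whose component at each infinite place is $z\mapsto(z/|z|)^{\pm1}$.
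\item[(H)] (Hecke; see \cite[Ch.~XV]{La94}.) A unitary Hecke character $\chi$ of $F$ that is not an imaginary power of the norm satisfies $\sum_{\norm\q\le x}\chi(\q)=o(x/\log x)$.
\end{itemize}

\subsection{The Sato-Tate group of \texorpdfstring{$A$}{A}}

For $h\in H$, define an automorphism $\tilde h$ of $V\otimes_\Q\C$ by
$$
\tilde h=h\otimes1\quad\text{if }h\in H_0,\qquad\qquad\tilde h=h\otimes\sqrt{-1}\quad\text{if }h\notin H_0.
$$
Let $u\in\C^\times$ act on $V\otimes_\Q\C$ as $(u,u^{-1})\in\TT(\C)$. For $u\in\U(1)$, this extends scalar multiplication by $u$ on $V\otimes_\Q\R\simeq\C^2$.

\begin{proposition}\label{proposition: ST group}
We have $\mathcal G=\TT H$, and
$$
\mathcal G^1(\C)=\{u\tilde h:u\in\C^\times,\ h\in H\},\qquad \ST(A)=\{u\tilde h:u\in\U(1),\ h\in H\}.
$$
\end{proposition}

\begin{proof}
Take a prime $\q$ of $L$ above a large rational prime that splits completely in $L$. By (D) and Lemma~\ref{lemma: Tate module}, $\varrho(\Frob_\q)$ is a scalar $\pi\in M$ such that $\pi$ and $\bar\pi$ generate distinct prime ideals. No nontrivial character $t_1^at_2^b$ of $\TT$ is then trivial on $\pi$, so the powers of $\pi$ are Zariski dense in $\TT$. Lemma~\ref{lemma: Tate module} now gives $\mathcal G=\TT H$.

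The group $\TT\cap H=N$ consists of roots of unity in $M$, which have norm $1$. So $th\mapsto\varepsilon(h)\Nm t$ is a well-defined character of $\mathcal G$. By Lemma~\ref{lemma: Tate module} it agrees with $\nu$ on the image of $\varrho$, hence everywhere. Since $1\otimes\sqrt{-1}\in\TT(\C)$ has norm $-1$, the formula for $\mathcal G^1(\C)$ follows.

Finally, $h\mapsto\tilde h$ is multiplicative up to sign, so the $u\tilde h$ with $|u|=1$ form a compact subgroup. It is maximal, because it meets every component of $\mathcal G^1(\C)$ and contains the maximal compact subgroup of the identity component $\C^\times$.
\end{proof}

\begin{lemma}\label{lemma: coefficients}
Let $h\in H$ have order $s$, and order $r$ modulo $N$. For $u\in\C^\times$, let $a_i$ be the coefficient of $T^i$ in $\det(1-u\tilde hT)$.
\begin{enumerate}[\rm (i)]
\item If $h\in H_0$, then $r=1,2,3,4$ or $6$. Put $m=4,0,1,2$ or $3$, respectively. There is an $\omega\in\U(1)$, depending only on $h$, such that with $v=\omega u$,
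$$
a_1=\sqrt m\,(v+v^{-1}),\qquad a_2=v^2+m+v^{-2}.
$$
\item If $h\notin H_0$, then $s=2,4,6,8$ or $12$, and $\det(1-u\tilde hT)=1+a_2T^2+T^4$ with $a_2=2,-2,-1,0$ or $1$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write the two eigenvalues of the $M$-linear map $h$ as $-\omega\eta^{\pm1}$, with $\omega,\eta$ roots of unity and $\eta+\eta^{-1}\ge0$. Their ratio $\eta^2$ has order $r$. The number $m=2+\eta^2+\eta^{-2}=|\Tr h|^2$ is rational, which leaves the stated values of $r$ and $m$. The four eigenvalues of $u\tilde h$ are $-v^{\pm1}\eta^{\pm1}$, and the formulas follow.

(ii) The order $s$ is even, and $h^2$ has a matrix of the form $B\overline B$. Its determinant is a positive root of unity, so its eigenvalues are $\zeta^{\pm1}$ with $\zeta$ of order $s/2$. As $\zeta+\zeta^{-1}\in M\cap\R=\Q$, this order is $1,2,3,4$ or $6$. The map $u\tilde h$ exchanges $V_1$ and $V_2$ and has square $-h^2$. Therefore
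\[
\det(1-u\tilde hT)=\det(1+h^2T^2\mid V_1)=1+(\zeta+\zeta^{-1})T^2+T^4.\qedhere
\]
\end{proof}

\subsection{Equidistribution of the Euler factors}

\begin{proposition}\label{proposition: equidistribution}
Let $\Theta$ be a continuous function on real quartic polynomials. As $x\to\infty$, the mean of $\Theta(\overline L_\p(A,T))$ over $\norm\p\le x$ tends to
\begin{equation}\label{equation: Haar}
\frac1{|H|}\sum_{h\in H}\int_{\U(1)}\Theta\bigl(\det(1-u\tilde hT)\bigr)\,du,
\end{equation}
where $du$ is the Haar probability measure. In particular, Conjecture~\ref{conjecture: ST} is true for $A$.
\end{proposition}

\begin{proof}
By Proposition~\ref{proposition: ST group}, \eqref{equation: Haar} is the integral of $\Theta(\det(1-\gamma T))$ for the Haar measure of $\ST(A)$, so the second assertion follows from the first. We may ignore finitely many primes.

If $\p$ is inert in $kM$, then $h=\lambda(\Frob_\p)$ is antilinear, and $\norm\p^{-1/2}\varrho(\Frob_\p)$ equals $u\tilde h$ for some $u\in\C^\times$. By Lemma~\ref{lemma: coefficients}(ii), $\det(1-u\tilde hT)$ does not depend on $u$. Chebotarev's theorem shows that these primes contribute the terms of \eqref{equation: Haar} with $h\notin H_0$.

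Every other $\p$ lies below $[H:H_0]$ primes $\pp$ of $kM$, all of norm $\norm\p$. For each of them, Lemma~\ref{lemma: Tate module} gives
$$
\overline L_\p(A,T)=\det(1-u_\pp\tilde h_\pp T),\qquad u_\pp=u_{kM}(\pp),\quad h_\pp=\lambda(\Frob_\pp).
$$
All but $O(\sqrt x)$ of the primes of $kM$ of norm at most $x$ arise in this way. By the prime ideal theorem, it remains to show that the pairs $(u_\pp,h_\pp)$ are equidistributed in the conjugacy classes of $\U(1)\times H_0$. By the Peter--Weyl theorem, this amounts to
\begin{equation}\label{equation: Weyl sum}
\sum_{\norm\pp\le x}u_\pp^n\,\chi(h_\pp)=o(x/\log x)
\end{equation}
for $n\in\Z$ and $\chi$ an irreducible character of $H_0$, with $(n,\chi)\ne(0,1)$.

For $n=0$ this is Chebotarev's theorem again. For $n\neq0$, Artin's induction theorem lets us replace $\chi$ by a character induced from a one-dimensional character $\theta$ of a subgroup $\Gal(L/F)$ of $H_0$. Then $\chi(h_\pp)$ is the sum of $\theta(\Frob_\q)$ over the primes $\q$ of $F$ of residue degree one over $\pp$, and these primes have $u_F(\q)=u_\pp$. Regarding $\theta$ as a Hecke character of finite order, we see that the sum in \eqref{equation: Weyl sum} is
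$$
\sum_{\norm\q\le x}(u_F^n\theta)(\q)+O(\sqrt x).
$$
By (D), the character $u_F^n\theta$ is nontrivial on the unit circle at each infinite place. So (H) applies and proves \eqref{equation: Weyl sum}.
\end{proof}

\begin{corollary}\label{corollary: moments}
For $i=1,2$, the $a_i(A)(\p)$ are equidistributed for a measure $\mu_i$ that is a finite convex combination of point masses and arcsine laws. It is determined by its moments. These are given by the formulas of Theorem~\ref{theorem: main}{\rm(iv)}, with $[L:k]$ in place of $[L:\Q]$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma: coefficients} to each term of \eqref{equation: Haar}. For $h\in H_0$, both $v$ and $v^2$ are uniform on $\U(1)$. So $a_1$ and $a_2$ have $n$th moments $m^{n/2}b_{0,n}$ and $b_{m,n}$, and their laws are
$$
\frac{dz}{\pi\sqrt{4m-z^2}}\qquad\text{and}\qquad\frac{dz}{\pi\sqrt{4-(z-m)^2}},
$$
the first being read as the point mass at $0$ when $m=0$. For $h\notin H_0$, both coefficients are constant, with the values in Lemma~\ref{lemma: coefficients}(ii). Summing over $h$ gives the formulas. A measure of compact support is determined by its moments.
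\end{proof}

\section{Twists of \texorpdfstring{$C^0_2$ and $C^0_3$}{the two curves}}\label{section: twists}

We return to $k=\Q$ and to the curves of \S\ref{section: two curves}.

\subsection{The group \texorpdfstring{$G$}{G}}\label{section: group G}

Let $\mathcal U$ be the group of unitary and antiunitary maps of $\C^2$. Its action on the Riemann sphere, with coordinate $x=v_1/v_2$, gives an exact sequence
$$
1\longrightarrow\U(1)\longrightarrow\mathcal U\longrightarrow\Orth(3)\longrightarrow1,
$$
in which $\U(2)$ is the preimage of $\SO(3)$. Complex conjugation $c$ of the coordinates induces a reflection. The map $J(v_1,v_2)=(-\bar v_2,\bar v_1)$ induces the antipodal map $-I$. It commutes with $\SU(2)$ and satisfies $J^2=-1$.

\begin{lemma}\label{lemma: group G}
There is a $\Q$-isogeny $\Jac(C^0)\to E^2$ that identifies $\Aut(C^0_\Qbar)$ with a subgroup $G_0$ of $\GL_2(M)\cap\U(2)$, with the following properties.
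\begin{enumerate}[\rm (i)]
\item $G=G_0\cup G_0c$ is a group whose scalars are $\pm1$. Its image in $\Orth(3)$ is $R\times\{\pm I\}$, where $R\subset\SO(3)$ is isomorphic to $\sym4$ for $d=2$ and to $\dih6$ for $d=3$.
\item The determinant on $G_0$ induces a character $R\to\{\pm1\}$. Its kernel $R^+$ is $\alt4$ for $d=2$. For $d=3$ we have $R^+\simeq\dih3$ and $R=R^+\times\cyc2$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $f_d$ is palindromic, we have two maps $C^0\to E$, sending $(x,y)$ to $(x^2,y)$ and to $(x^{-2},-yx^{-3})$. They pull $dX/Y$ back to $2x\,dx/y$ and $2\,dx/y$, so they define a $\Q$-isogeny $\Jac(C^0)\to E^2$. An automorphism of $C^0_\Qbar$ thus has a matrix in $\GL_2(M)$. This is also its matrix on the tangent space of the Jacobian, with the two differentials as coordinates. Their ratio is $x$, so the automorphism acts on $x$ by the M\"obius transformation of its matrix. The hyperelliptic involution has matrix $-1$. Hence $\Aut(C^0_\Qbar)$ embeds as a finite group $G_0$ whose scalars are $\pm1$, and $R=G_0/\{\pm1\}$ is the group of M\"obius transformations preserving the six branch points. Galois conjugation acts on matrices entrywise, so $c$ normalizes $G_0$.

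For $d=2$ the branch points are $\pm\sqrt{-1}$ and the four numbers $\pm1\pm\sqrt2=\tan(\pi/8+j\pi/4)$. On the sphere they form a regular octahedron. For $d=3$ they form a regular hexagon on a great circle. So $R$ contains the rotation group $\sym4$ or $\dih6$ of this figure. The elements of $G_0$ above these rotations are unitary, since they are multiples of unitary matrices and have finite order. They form a nonabelian group, which is therefore irreducible. By Schur's lemma, a $G_0$-invariant inner product is a multiple of the standard one. Thus $G_0\subset\U(2)$, and $R$ is exactly the rotation group. Both $c$ and $-I$ preserve the figure, which proves (i).

The determinant is trivial on $-1$, and $R$ is generated by involutions, so we get a character $R\to\{\pm1\}$. The automorphism $(x,y)\mapsto(-x,y)$ has determinant $-1$, and for $d=3$ its image generates the centre of $R$. This proves (ii).
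\end{proof}

\begin{lemma}\label{lemma: orders}
Let $h\in G$ have order $s$, and order $r$ modulo $\pm1$. Write its image in $\Orth(3)$ as $\pm\gamma$ with $\gamma\in R$. Then $(s,r)$ is as follows.
\begin{center}
\small
\begin{tabular}{l|ccccc}
order of $\gamma$&$1$&$2$&$3$&$4$&$6$\\\hline
$h\in G_0$, $\gamma\in R^+$&$(1,1),(2,1)$&$(4,2)$&$(3,3),(6,3)$&--&--\\
$h\in G_0$, $\gamma\notin R^+$&--&$(2,2)$&--&$(8,4)$&$(6,6)$\\
$h\notin G_0$&$(4,2)$&$(2,2)$&$(12,6)$&$(8,4)$&$(6,6)$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The dashes record that $R^+$ contains every element of odd order and no element of order $4$ or $6$.

Let $h\in G_0$, so that $\gamma$ has order $r$ and $h^r=\pm1$. If $r$ is odd, then one of $\pm h$ has order $r$ and the other has order $2r$. If $r$ is even, the ratio of the eigenvalues of $h^{r/2}$ is $-1$, whence $h^r=-(\det h)^{r/2}$. This gives the first two rows.

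If $h\notin G_0$ and $\gamma$ has order $n$, then $r=\operatorname{lcm}(2,n)$. Write $h=u\beta J$ with $u\in\U(1)$ and $\beta\in\SU(2)$ above $\gamma$. Then $h^2=-\beta^2$, and the eigenvalues of $\beta^2$ are primitive $n$th roots of unity. This gives the last row.
\end{proof}

\subsection{The subgroups of \texorpdfstring{$G$}{G} that come from twists}\label{section: realization}

By Lemma~\ref{lemma: group G} we have $\Hom(E_\Qbar,\Jac(C^0)_\Qbar)=M^2$, with the coordinatewise Galois action $\lambda_0\colon G_\Q\to\{1,c\}$. Let $C$ be a $\Q$-twist and $\phi\colon C_\Qbar\to C^0_\Qbar$ an isomorphism. For $A=\Jac(C)$, composition with $\phi$ identifies the space $V$ of \S\ref{section: module} with $M^2$, and then
\begin{equation}\label{equation: cocycle}
\lambda(\sigma)=\xi(\sigma)\lambda_0(\sigma),\qquad\text{where }\xi(\sigma)=\phi\circ({}^\sigma\phi)^{-1}\in G_0.
\end{equation}
So $H=\Gal(L/\Q)$ is a subgroup of $G$, with $H_0=H\cap G_0$ and $N=H\cap\{\pm1\}$. We use the notation $H_0$ and $N$ for any subgroup $H$ of $G$.

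\begin{definition}
A subgroup of $G$ is \emph{admissible} if it contains an antilinear element of order $2$.
\end{definition}

The group $G$ acts faithfully by graded ring automorphisms on the symmetric algebra of $M^2$ over $M$, with antilinear elements conjugating the coefficients. Let $\mathcal F$ be the fraction field of this algebra.

\begin{lemma}\label{lemma: rationality}
If $H$ is admissible, then $\mathcal F^H=\Q(t,w)$ with $t$ and $w$ algebraically independent.
\end{lemma}

\begin{proof}
Let $\iota\in H$ be an antilinear involution. Multiplication by $\sqrt{-d}$ exchanges its two eigenspaces, so $M^2$ has a basis $e_1,e_2$ fixed by $\iota$. The homogeneous elements of degree $0$ in $\mathcal F=M(e_1,e_2)$ form the $H$-stable field $M(e_1/e_2)$, and
$$
M(e_1/e_2)^H\subseteq M(e_1/e_2)^{\iota}=\Q(e_1/e_2).
$$
By L\"uroth's theorem, $M(e_1/e_2)^H=\Q(t)$ for some $t$.

The degrees of the nonzero homogeneous elements of $\mathcal F^H$ form a subgroup of $\Z$. Choose such an element $w$ whose degree generates it. Every homogeneous invariant is then a power of $w$ times an element of $\Q(t)$. Any element of $\mathcal F^H$ is a quotient of invariant polynomials, as one sees by multiplying numerator and denominator by the other conjugates of the denominator. The homogeneous parts of an invariant polynomial are invariant. Hence $\mathcal F^H=\Q(t,w)$, and this field has transcendence degree $2$ because $H$ is finite.
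\end{proof}

\begin{proposition}\label{proposition: realization}
A subgroup $H$ of $G$ is the image of $\lambda$ for some pair $(C,\phi)$ if and only if it is admissible.
\end{proposition}

\begin{proof}
The image of complex conjugation under $\lambda$ is an antilinear involution, so the condition is necessary.

Suppose that $H$ is admissible. Then $\mathcal F/\Q(t,w)$ is Galois with group $H$. Let $B$ be the integral closure of $\Q[t,w]$ in $\mathcal F$. Hilbert's irreducibility theorem \cite[\S\S3.3--3.4]{Se08}, which applies to every finite Galois extension of $\Q(t,w)$, provides $t_0,w_0\in\Q$ such that $B/(t-t_0,w-w_0)B$ is a field on which $H$ acts as the Galois group over $\Q$. Since $M\subset B$, this field contains $M$, and the subgroup fixing $M$ is $H_0$. We obtain a continuous surjection $\lambda\colon G_\Q\to H$ such that $\lambda(\sigma)$ is linear exactly when $\sigma$ fixes $M$.

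Now $\xi(\sigma)=\lambda(\sigma)\lambda_0(\sigma)^{-1}$ lies in $G_0=\Aut(C^0_\Qbar)$ and satisfies $\xi(\sigma\tau)=\xi(\sigma)\,{}^\sigma\xi(\tau)$. By Galois descent for curves \cite[Thm.~X.2.2]{Sil09}, every such cocycle has the form $\phi\circ({}^\sigma\phi)^{-1}$ for some pair $(C,\phi)$. By \eqref{equation: cocycle}, the homomorphism attached to this pair is $\lambda$.
\end{proof}

\subsection{Counting the triples \texorpdfstring{$T(C)$}{T(C)}}\label{section: triples}

Let $H\subseteq G$ be a subgroup not contained in $G_0$. Its image $\Gamma\simeq H/N$ in $R\times\{\pm I\}$ can be written as $\Gamma=P_0\cup(-Q)$, where $P_0\subseteq R$ is the image of $H_0$ and $Q\subseteq R$ is a coset of $P_0$. Put
$$
P=P_0\cup Q,\qquad\Delta=P_0\cap R^+.
$$
The set $P$ is the projection of $\Gamma$ to $R$, so it is a group. Either $P=P_0=Q$, or $[P:P_0]=2$ and $Q=P\setminus P_0$. Conversely, every pair of subgroups $P_0\subseteq P$ of $R$ with $[P:P_0]\le2$ comes from a unique $\Gamma$. By Lemma~\ref{lemma: orders}, $H$ is admissible if and only if $Q$ contains an element of order $2$, that is, if and only if $\Gamma$ contains a reflection.

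\begin{definition}
The \emph{type} of $H$ is the quadruple $[P,P_0,\Delta,N]$, each group being taken up to isomorphism.
\end{definition}

\begin{lemma}\label{lemma: types}
The types of the admissible subgroups of $G$ are those in Table~\ref{table: types}. There are $20$ for $d=2$ and $21$ for $d=3$.
\end{lemma}

\begin{proof}
We first list the triples $(P,P_0,\Delta)$. The subgroups of even order of $R$, each paired with its intersection with $R^+$, are
\begin{align*}
\text{in }\sym4\colon\quad&(\cyc2,\cyc1),\ (\cyc2,\cyc2),\ (\cyc4,\cyc2),\ (\dih2,\cyc2),\ (\dih2,\dih2),\\
&(\dih3,\cyc3),\ (\dih4,\dih2),\ (\alt4,\alt4),\ (\sym4,\alt4);\\
\text{in }\dih3\times\cyc2\colon\quad&(\cyc2,\cyc1),\ (\cyc2,\cyc2),\ (\cyc6,\cyc3),\ (\dih2,\cyc2),\\
&(\dih3,\cyc3),\ (\dih3,\dih3),\ (\dih6,\dih3).
\end{align*}
These give the upper half of the table, where $P=P_0$.

Now let $P_0$ have index $2$ in one of these groups $P$. There is an involution in $P\setminus P_0$ except when $P=\cyc4$, and this leaves the nine pairs $(P,P_0)$ in the lower half. If $|P_0|$ is odd, then $\Delta=P_0$. Otherwise $(P_0,\Delta)$ is in the list above. When the list offers two values of $\Delta$, both occur: every $\cyc2$ in $R$ lies in a $\dih2$, every $\dih2$ in $\sym4$ lies in a $\dih4$, and every $\dih3$ in $\dih6$ has index $2$.

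It remains to find the possible $N$. Fix $\Gamma$, and let $\hat H$ be its full preimage in $G$. The subgroups with image $\Gamma$ are $\hat H$, which has $|N|=2$, and the complements of $\{\pm1\}$ in $\hat H$, which have $|N|=1$. By Lemma~\ref{lemma: orders}, every element of order $4$ in $G$ has square $-1$, and $\hat H$ has no such element if and only if
\begin{equation}\label{equation: split}
P\ne P_0\quad\text{and}\quad|\Delta|\text{ is odd}.
\end{equation}
A complement has index $2$ and so contains all squares. Hence \eqref{equation: split} is necessary for one to exist. Conversely, assume \eqref{equation: split}. The preimage of $\Delta$ is a normal cyclic subgroup of $\hat H$ of order $2$ or $6$. The quotient of $\hat H$ by the odd part of this subgroup is a $2$-group with no element of order $4$, hence a vector space over $\mathbb F_2$. A hyperplane that avoids the image of $-1$ pulls back to a complement.

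The entries satisfying \eqref{equation: split} are marked with a dagger in the table. Adding the upper half, the lower half and the daggers gives $9+8+3=20$ types for $d=2$, and $7+8+6=21$ for $d=3$.
\end{proof}

\begin{proposition}\label{proposition: equivalence}
Let $C$ and $C'$ be $\Q$-twists, each of either curve, with associated groups $H,H'\subset\mathcal U$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item $H$ and $H'$ have the same type;
\item $T(C)=T(C')$;
\item $z(C)=z(C')$.
\end{enumerate}
When they hold, $\ST(\Jac(C))$ and $\ST(\Jac(C'))$ are conjugate.
\end{proposition}

\begin{proof}
Recall from \eqref{equation: Galois groups} that $T(C)=[H,\Gamma,H_0]$.

(a)$\Rightarrow$(b). We claim that some isomorphism $P\to P'$ carries $P_0$ to $P_0'$ and $\Delta$ to $\Delta'$. Isomorphic subgroups of index $2$ in $P$ are always related by an automorphism of $P$; the only cases with more than one such subgroup are $\cyc2\subset\dih2$, $\dih2\subset\dih4$ and $\dih3\subset\dih6$. This proves the claim if $[P:\Delta]\le2$. If $[P:\Delta]=4$, the table shows that $P$ is dihedral. The normal subgroup $\Delta$ is then its commutator subgroup, so it is enough to match $P_0$ with $P_0'$.

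The trace of a rotation of order $1,2,3,4$ or $6$ is determined by its order. Our isomorphism therefore preserves traces, and so is induced by conjugation by an element of $\Orth(3)$, which we may take in $\SO(3)$. Conjugating $H'$ by a unitary lift, we may assume that $\Gamma=\Gamma'$ and $\Delta=\Delta'$. Then $\U(1)H=\U(1)H'$, and Proposition~\ref{proposition: ST group} shows that the two Sato-Tate groups coincide.

If $|N|=1$, both triples equal $[\Gamma,\Gamma,P_0]$. If $|N|=2$, then $H_0$ consists of all the unitary lifts of $\Delta$ of determinant $1$ and all the unitary lifts of $P_0\setminus\Delta$ of determinant $-1$. So $H_0=H_0'$. Choose antilinear $h\in H$ and $h'\in H'$ with the same image in $\Gamma$. For some $u\in\U(1)$ we have $h'=u^2h=uhu^{-1}$, whence $H'=uHu^{-1}$. This proves (b).

(b)$\Rightarrow$(c). The triple gives $|N|=|H|/|\Gamma|$. It also gives the number of elements of each order $s$ in $H_0$ and, by subtraction, in $H\setminus H_0$. By Lemma~\ref{lemma: orders}, in each of these two sets $s$ determines $r$, except for $s=2$ and $s=6$ in $H_0$. Those cases are settled by
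$$
o(2,1)=|N|-1,\qquad o(6,3)=(|N|-1)\,o(3,3).
$$
The second equality holds because the elements with $(s,r)=(6,3)$ have cube $-1$ and are the negatives of elements of order $3$.

(c)$\Rightarrow$(a). We have $|N|=1+o(2,1)$, and each element of $\Gamma$ has $|N|$ lifts to $H$. By Lemma~\ref{lemma: orders}, the pair $(s,r)$ of a linear $h$ determines the order of $\gamma$ and whether $\gamma\in R^+$. That of an antilinear $h$ determines the order of $\gamma$. So $z(C)$ gives the number of elements of each order in $P_0$, $\Delta$ and $Q$. It does the same for $P$, since $P=P_0$ if $I\in Q$, and $P=P_0\sqcup Q$ otherwise. The finite groups in Table~\ref{table: types} are distinguished by their order together with the largest order of an element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Parts (ii) and (iii) are contained in Proposition~\ref{proposition: equivalence}. By that proposition and Proposition~\ref{proposition: realization}, the values of $T(C)$ correspond bijectively to the types of admissible subgroups, so Lemma~\ref{lemma: types} gives (i). By Lemma~\ref{lemma: orders}, every nonzero $o(s,r)$ or $\bar o(s,r)$ is an entry of $z(C)$. Thus $z(C)$ determines $o(r)$, $\bar o(s)$ and $[L:\Q]$, and (iv) follows from Corollary~\ref{corollary: moments}. Part (v) is Proposition~\ref{proposition: equidistribution}.
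\end{proof}

\begin{remark}
The pairs $(P,P_0)$ for which $\Gamma$ has no reflection are $(\cyc1,\cyc1)$, $(\cyc3,\cyc3)$ and $(\cyc4,\cyc2)$. They correspond to the Sato-Tate groups $J(C_1)$, $J(C_3)$ and $C_{4,1}$, which were first excluded over $\Q$ in \cite{FKRS}.
\end{remark}

\section{Table of types}\label{section: table}

Table~\ref{table: types} records the outcome of Lemma~\ref{lemma: types}. Each group listed under $\Delta$ gives one type with $|N|=2$. A dagger marks those that also give a type with $|N|=1$. The last column, which is not used in any proof, gives the name of the Sato-Tate group in \cite{FKRS}. For each such group, the number of types agrees with the number of triples tabulated in \cite{FS14}.

\begin{table}[ht]
\begin{center}
\caption{Types of admissible subgroups of $G$.}\label{table: types}
\vspace{6pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllll}
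$P$&$P_0$&$\Delta$ for $d=2$&$\Delta$ for $d=3$&$\ST(\Jac(C))$\\\hline
$\cyc2$&$\cyc2$&$\cyc1,\ \cyc2$&$\cyc1,\ \cyc2$&$J(C_2)$\\
$\cyc4$&$\cyc4$&$\cyc2$&--&$J(C_4)$\\
$\cyc6$&$\cyc6$&--&$\cyc3$&$J(C_6)$\\
$\dih2$&$\dih2$&$\cyc2,\ \dih2$&$\cyc2$&$J(D_2)$\\
$\dih3$&$\dih3$&$\cyc3$&$\cyc3,\ \dih3$&$J(D_3)$\\
$\dih4$&$\dih4$&$\dih2$&--&$J(D_4)$\\
$\dih6$&$\dih6$&--&$\dih3$&$J(D_6)$\\
$\alt4$&$\alt4$&$\alt4$&--&$J(T)$\\
$\sym4$&$\sym4$&$\alt4$&--&$J(O)$\\\hline
$\cyc2$&$\cyc1$&$\cyc1^\dagger$&$\cyc1^\dagger$&$C_{2,1}$\\
$\cyc6$&$\cyc3$&--&$\cyc3^\dagger$&$C_{6,1}$\\
$\dih2$&$\cyc2$&$\cyc1^\dagger,\ \cyc2$&$\cyc1^\dagger,\ \cyc2$&$D_{2,1}$\\
$\dih3$&$\cyc3$&$\cyc3^\dagger$&$\cyc3^\dagger$&$D_{3,2}$\\
$\dih4$&$\dih2$&$\cyc2,\ \dih2$&--&$D_{4,1}$\\
$\dih4$&$\cyc4$&$\cyc2$&--&$D_{4,2}$\\
$\dih6$&$\dih3$&--&$\cyc3^\dagger,\ \dih3$&$D_{6,1}$\\
$\dih6$&$\cyc6$&--&$\cyc3^\dagger$&$D_{6,2}$\\
$\sym4$&$\alt4$&$\alt4$&--&$O_1$\\\hline
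\multicolumn{2}{l}{Number of types}&$20$&$21$&
\end{tabular}
\end{center}
\end{table}

\begin{thebibliography}{FKRS12}

\bibitem[Car06]{Car06} G. Cardona, \emph{Representations of $G_k$-groups and twists of the genus two curve $y^2=x^5-x$}, J. Algebra \textbf{303} (2006), 707--721.

\bibitem[CL20]{CL20} G. Cardona, J.-C. Lario, \emph{Twists of the genus $2$ curve $Y^2=X^6+1$}, J. Number Theory \textbf{209} (2020).

\bibitem[Fit13]{Fit13} F. Fit\'e, \emph{Artin representations attached to pairs of isogenous abelian varieties}, J. Number Theory \textbf{133} (2013); arXiv:1012.3390.

\bibitem[FKRS12]{FKRS} F. Fit\'e, K.S. Kedlaya, V. Rotger, A.V. Sutherland, \emph{Sato-Tate distributions and Galois endomorphism modules in genus $2$}, Compos. Math. \textbf{148} (2012), 1390--1442.

\bibitem[FKS19]{FKS19} F. Fit\'e, K.S. Kedlaya, A.V. Sutherland, \emph{Sato-Tate groups of abelian threefolds: a preview of the classification}, arXiv:1911.02071.

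\bibitem[FL13]{FL13} F. Fit\'e, J.-C. Lario, \emph{The twisting representation of the $L$-function of a curve}, Rev. Mat. Iberoam. \textbf{29} (2013); arXiv:1012.3393.

\bibitem[FLS18]{FLS18} F. Fit\'e, E. Lorenzo Garc\'ia, A.V. Sutherland, \emph{Sato-Tate distributions of twists of the Fermat and the Klein quartics}, Res. Math. Sci. \textbf{5} (2018); arXiv:1712.07105.

\bibitem[FS14]{FS14} F. Fit\'e, A.V. Sutherland, \emph{Sato-Tate distributions of twists of $y^2=x^5-x$ and $y^2=x^6+1$}, Algebra Number Theory \textbf{8} (2014), 543--585; arXiv:1203.1476.

\bibitem[JLY02]{JLY02} C.U. Jensen, A. Ledet, N. Yui, \emph{Generic Polynomials}, MSRI Publications \textbf{45}, Cambridge University Press, 2002.

\bibitem[Joh17]{Joh17} C. Johansson, \emph{On the Sato-Tate conjecture for non-generic abelian surfaces}, with an appendix by F. Fit\'e, Trans. Amer. Math. Soc. \textbf{369} (2017), 6303--6325.

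\bibitem[La94]{La94} S. Lang, \emph{Algebraic Number Theory}, 2nd edition, Springer, 1994.

\bibitem[Lor17]{Lor17} E. Lorenzo Garc\'ia, \emph{Twists of non-hyperelliptic curves}, Rev. Mat. Iberoam. \textbf{33} (2017); arXiv:1503.03281.

\bibitem[MRS07]{MRS07} B. Mazur, K. Rubin, A. Silverberg, \emph{Twisting commutative algebraic groups}, J. Algebra \textbf{314} (2007), 419--438.

\bibitem[Se08]{Se08} J.-P. Serre, \emph{Topics in Galois Theory}, 2nd edition, A K Peters, 2008.

\bibitem[Se12]{Se12} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[ST68]{ST68} J.-P. Serre, J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[Sil09]{Sil09} J.H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd edition, Springer, 2009.

\end{thebibliography}
\end{document}
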